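\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\def\CC{\mathbb C}\def\PP{\mathbb P}\def\QQ{\mathbb Q}
\def\gm{\mathbb G_m}\def\Pf{{\PP^4}}
\def\sC{\mathscr C}\def\sL{\mathscr L}\def\sN{\mathscr N}\def\sO{\mathscr O}
\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cM{\mathcal M}
\def\cW{\mathcal W}\def\cZ{\mathcal Z}
\def\Ga{\Gamma}\def\La{\Lambda}\def\Si{\Sigma}
\def\bmu{{\boldsymbol\mu}}\def\bL{\mathbf L}
\def\Ob{\mathcal Ob}\def\barM{\overline M}
\def\virt{^{\mathrm{vir}}}\def\vl{^{\mathrm{vir}}_{\mathrm{loc}}}
\def\red{\mathrm{red}}\def\br{\mathrm{br}}\def\ev{\mathrm{ev}}
\DeclareMathOperator{\Aut}{Aut}
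\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Irregular MSP fields]{Vanishing and non-vanishing for irregular MSP fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vanishing theorem of Chang and Li states that the virtual cycle of an irregular graph in the localization of Mixed-Spin-P fields is weakly trivial, unless the graph is a pure loop. We treat all irregular graphs, for $N$-MSP fields with any $N$. The cycle vanishes in the homology of the degeneracy locus itself, except when every irregular part of the graph is what we call a necklace or a chain. We compute both exceptional cycles. A chain gives the projector onto $H^3$ of the quintic, which is weakly trivial but not zero. A necklace gives the trace $-204$ of this projector. Since necklaces may carry legs, the original statement needs a correction, and we give the corrected localization formula.
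\end{abstract}

\maketitle

\section{Introduction}

Mixed-Spin-P (MSP) fields were introduced in \cite{CLLL,CLLL2} to place the GW theory of the quintic threefold and the FJRW theory of its equation in one moduli space with a torus action. They were extended to $N$-MSP fields in \cite{CGLL}. To extract relations from virtual localization, one discards the so-called irregular graphs. The theorem of Chang and Li \cite[Thm.\,1.2]{CL}, and its extension to all $N$ \cite[Thm.\,1.3]{CGLL}, assert that this is legitimate for every irregular graph other than a pure loop. The theory has been adapted to other threefolds in \cite{Lei,CLeL}, and the theorem is applied in the form just quoted in \cite[\S3.3]{CCF}. In this paper we find the sharp form of this vanishing for the quintic.

\smallskip

Fix $N\ge1$ and a quintic form $F$ defining a smooth threefold $Q\subset\Pf$. The setting of \cite{CL} is $N=1$ and $F=\sum x_i^5$. Let $\cW$ be the moduli of stable $N$-MSP fields of narrow numerical data $(g,\gamma,(d_0,d_\infty))$, with its action of $T=\gm^N$. The fixed locus is indexed by flat decorated graphs $\Ga$. Each graph has a moduli stack $\cW_\Ga$ and a cosection localized virtual cycle \cite{KL}
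$$[\cW_\Ga]\vl\in A_*(\cW_\Ga^-),$$
supported on a proper closed substack $\cW^-_\Ga\subset\cW_\Ga$. Chow groups and homology have rational coefficients. For Fermat $F$, the localization formula \cite{GP,CKL} reads
\begin{equation}\label{loc}
[\cW]\vl=\sum_\Ga\frac1{|\Aut\Ga|}\cdot\frac{[\cW_\Ga]\vl}{e(N\virt_\Ga)}.
\end{equation}

\begin{defi}[{\cite[Def.\,1.1]{CL}}]
A class $\alpha\in A_*(\cW^-_\Ga)$ is \emph{weakly trivial}, written $\alpha\sim0$, if it becomes zero in some proper closed substack of $\cW_\Ga$ containing $\cW_\Ga^-$.
\end{defi}

Our results are stated in terms of certain subgraphs, defined precisely in \S\ref{webs}. The vertices of $\Ga$ have level $0$, $1$ or $\infty$. An edge is \emph{broad} if neither of its vertices has level $1$ and its curve has no orbifold point. The vertices of level $0$ and $\infty$, joined by the broad edges, fall into connected \emph{webs}, and $\Ga$ is irregular exactly when one of its webs is. We call a vertex \emph{neutral} if it has genus zero and either has level $0$ and degree zero, or has level $\infty$, two broad edges, and monodromy $\zeta_5$ at all other special points. A \emph{tip} is a neutral vertex with exactly one broad edge. A web of neutral vertices is a \emph{necklace} if it is a cycle, and a \emph{chain} if it is a path of positive length.

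\begin{theo}\label{main}
Let $\La$ be an irregular web of a flat graph $\Ga$.
\begin{enumerate}
\item If $\La$ has no tip and is not a necklace, then $[\cW_\Ga]\vl=0$ in $A_*(\cW^-_\Ga)$.
\item If $\La$ has a tip, then $[\cW_\Ga]\vl\sim0$.
\item If $\La$ is neither a necklace nor a chain, then $[\cW_\Ga]\vl=0$ in $H_*(\cW^-_\Ga)$.
\end{enumerate}
\end{theo}

Neither exception can be removed. Let $h$ be the hyperplane class of $Q$, let $o=h^3/5$, and let
$$\Pi=[\Delta_Q]-\frac15\sum_{i=0}^3h^i\times h^{3-i}\in A_3(Q\times Q)$$
be the projector onto $H^3(Q)$. Each broad edge $e$ has a degree $c_e\ge1$.

\begin{theo}\label{exact}
Suppose $\Ga$ is itself a necklace or a chain, possibly with legs, and has $m$ vertices of level $0$, numbered consecutively. Put $c_\Ga=\prod_ec_e$ and $\barM_\Ga=\prod_v\barM_{0,n_v}$, where $v$ runs over the stable vertices and $n_v$ is the number of special points of $v$. Let $q:\cW^-_\Ga\to Q^m\times\barM_\Ga$ be the natural morphism.
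\begin{enumerate}
\item If $\Ga$ is a necklace, then
$$q_*[\cW_\Ga]\vl=-\frac{204}{c_\Ga}\;o^{\times m}\times[\barM_\Ga],$$
and $[\cW_\Ga]\vl$ is not weakly trivial.
\item If $\Ga$ is a chain, then
$$q_*[\cW_\Ga]\vl=-\frac1{c_\Ga}\;\bigl(\Pi_{12}\Pi_{23}\cdots\Pi_{m-1,m}\bigr)\times[\barM_\Ga],$$
and $[\cW_\Ga]\vl$ is not zero in $H_*(\cW^-_\Ga)$.
\end{enumerate}
\end{theo}

Thus an irregular graph consisting of one web has a weakly trivial cycle if and only if it is not a necklace. Its cycle is homologically trivial if and only if it is neither a necklace nor a chain. The two theorems also settle the case of pure loops, that is, cycles of unstable vertices without legs. An irregular pure loop has degree $-204/c_\Ga$ if all its edges are broad, and is weakly trivial otherwise.

A necklace with a leg is irregular and is not a pure loop. It is therefore a counterexample to \cite[Thm.\,1.2]{CL} and \cite[Thm.\,1.3]{CGLL} as stated. The oversight is in the last steps of the proofs of \cite[Lemm.\,4.3, Prop.\,4.1]{CL}: deleting legs or trimming edges can turn a graph that is not a pure loop into one. The corrected consequence is the following.

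\begin{coro}\label{cor}
In an integral computed by \eqref{loc}, only graphs all of whose irregular webs are necklaces contribute. Their cycles involve no FJRW classes other than those of regular vertices. Let $\ell'$ be the number of markings not of type $(1,\rho)$. If $g=0$, or $d_0\le1$, or
$$5d_\infty+\ell'+\max(2g-4,0)<10,$$
then only regular graphs contribute.
\end{coro}

So the main conclusion of \cite{CL}, on which FJRW invariants enter the MSP relations, remains true. The relations themselves acquire new terms. We compute these in Section \ref{secloc}, and show by an example that they need not cancel. When $d_\infty=\ell'=0$ there are none for $g\le6$. We have not re-examined the applications of the vanishing outside the range of Corollary \ref{cor}.

\smallskip

The dimension count and the removal of legs in Section \ref{secvan} follow \cite[\S4]{CL}, and the use of a localized pullback at a tip follows \cite[\S6]{CL}. Parts (1) and (2) of Theorem \ref{main} are the corrected form of what is proved there. The new ingredients are a gluing formula in Chow groups at every node of level $0$ (Proposition \ref{glue}) and the evaluation of the shortest chain (Lemma \ref{cyl}). The answer reflects the isomorphism of $H^3(Q)$ with the broad FJRW sector \cite{CR}. The same trace $-204$ is noted in \cite[\S2.1]{CCF} as the term missing from non-separating gluing when only ambient states are used.

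\section{Irregular graphs and their webs}

The first two subsections collect what we need from \cite{CLLL2}, \cite[\S2]{CL} and \cite[\S\S2,\,4]{CGLL}.

\subsection{MSP fields}
An MSP field is a tuple $(\Si,\sC,\sL,\sN,\varphi,\rho,\mu,\nu)$. Here $\Si\subset\sC$ is a pointed twisted curve, $\sL$ and $\sN$ are line bundles with $\sL\oplus\sN$ representable, and
$$\varphi\in H^0(\sL)^{\oplus5},\quad\rho\in H^0(\sL^{-5}\otimes\omega^{\log}_\sC),\quad\mu\in H^0(\sL\otimes\sN)^{\oplus N},\quad\nu\in H^0(\sN).$$
None of $(\varphi,\mu)$, $(\rho,\nu)$, $(\mu,\nu)$ may have a zero. A marking $\Si_i$ has type $\zeta_5^m$, $1\le m\le4$, if it is a $\bmu_5$-point near which $\sL\cong\sO(m\Si_i)$. It has type $(1,\rho)$ or $(1,\varphi)$ if it is a scheme point at which $\rho$, respectively $\varphi$, is required to vanish. We put $d_0=\deg\sL\otimes\sN$ and $d_\infty=\deg\sN$. A field is stable if it has finitely many automorphisms. The torus $T$ scales the components $\mu_\alpha$ of $\mu$, through characters $\bL_\alpha$.

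\subsection{Decorated graphs}
For a $T$-fixed field, a finite cover of $T$ acts on $(\sC,\sL,\sN)$. The vertices $v$ of its graph are the connected components $\sC_v$ of the fixed locus in $\sC$. The edges $e$ are the irreducible components $\sC_e$ that are not pointwise fixed, and the legs are the markings. A vertex is stable if $\sC_v$ is a curve. Its level is $0$, $1$ or $\infty$ according as $\mu$, $(\varphi,\rho)$ or $\nu$ vanishes on $\sC_v$. At levels $1$ and $\infty$ exactly one $\mu_\alpha$ is non-zero. Orbifold points occur only at level $\infty$. Edges have type $01$, $11$, $1\infty$, $\infty\infty$ or $0\infty$. The field $\rho$ vanishes on edges of the first two types, and $\varphi$ vanishes on $1\infty$-edges. The graph is decorated with genera, degrees, marking types and the indices $\alpha$.

A node is balanced if its smoothing parameter has weight zero. This happens exactly when it joins a $01$-edge to a $1\infty$-edge, $\sL$ has degree zero on their union, and the end at level $\infty$ is special, that is, a node or a marking \cite[Lemm.\,2.6]{CL}. Replacing each such pair by one $0\infty$-edge produces a \emph{flat} graph. For $\Ga$ flat, $\cW_\Ga$ is the stack of fixed fields with an identification of their flat graph with $\Ga$. It is an $\Aut\Ga$-torsor over an open and closed part of $\cW^T$.

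We disregard graphs with $\cW^-_\Ga=\emptyset$. Then every $0\infty$-edge has $\deg\sL|_{\sC_e}=0$, and its end at level $\infty$ is a special scheme point \cite[Cor.\,2.9]{CL}.

On a stable vertex $v$ of level $\infty$, $\rho$ is a $5$-spin structure. If $\sL|_{\sC_v}$ has monodromies $\zeta_5^{m_i}$, $0\le m_i\le 4$, at the special points of $\sC_v$, then
\begin{equation}\label{sel}
\sum_i(m_i-1)\equiv2g_v-2\pmod5.
\end{equation}

\begin{defi}[{\cite[Def.\,2.8]{CL}}]
A stable vertex of level $\infty$ is regular if all $m_i$ lie in $\{1,2\}$, or if it is exceptional: $g_v=0$ and $(m_i)$ is $(1^{2+k}4)$ or $(1^{1+k}23)$ with $k\ge0$. An unstable vertex of level $\infty$ is regular unless it is a special scheme point. A graph is irregular if some vertex of level $\infty$ is not regular.
\end{defi}

\subsection{Webs}\label{webs}
The \emph{broad} edges are the $0\infty$-edges and the $\infty\infty$-edges without orbifold points. On an edge of the latter kind $\sL^5\cong\omega^{\log}_\sC$, which forces both ends to be special and $\deg\sL=0$. For a broad edge we set $c_e=\deg\sN|_{\sC_e}$, a positive integer.

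\begin{defi}
A \emph{web} of $\Ga$ is a connected component of the subgraph formed by the broad edges and all vertices of levels $0$ and $\infty$. It is irregular if it contains an irregular vertex. Let $b_v$ be the number of broad edges at $v$. A vertex $v$ of genus zero is \emph{neutral} in the following two cases:
\begin{enumerate}
\item $v$ has level $0$ and $\deg\sL|_{\sC_v}=0$;
\item $v$ has level $\infty$, $b_v=2$, and $m_i=1$ at every special point not on a broad edge.
\end{enumerate}
A \emph{tip} is a neutral vertex with $b_v=1$. A web all of whose vertices are neutral is a \emph{necklace} if it is a cycle, and a \emph{chain} if it is a path with at least one edge.
\end{defi}

Unstable vertices count as having genus and degree zero. Every web with an edge is irregular. Tips have level $0$, and the two ends of a chain are tips. Legs and non-broad edges of $\Ga$ may be attached to a necklace or a chain.

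\section{The virtual cycle $[\cW_\Ga]\vl$}

We will cut fixed curves at scheme nodes. The moduli of the resulting parts carry a cosection only relative to their evaluation maps, so we begin with this situation. Related treatments of broad markings are in \cite{KL2,KP}. We use derived stacks only to keep track of obstruction theories. In particular, fiber products of moduli stacks are derived. Sheaves and Chow groups refer to classical truncations.

\subsection{Relative cosections}
Let $X$ be a smooth connected DM stack with a regular function $w$, and let $X_0=(w=0)$.

\begin{defi}
A \emph{piece} over $(X,w)$ consists of a quasi-smooth morphism $\ev:\cM\to X$ of derived DM stacks whose truncation factors through $X_0$, and a homomorphism $\sigma_\cM:\Ob_{\cM/X}\to\sO$ whose composite with the connecting map $\ev^*T_X\to\Ob_{\cM/X}$ is $\ev^*dw$. We write $\cM^-$ for the reduced locus where $\sigma_\cM$ vanishes.
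\end{defi}

Note that $\ev$ sends $\cM^-$ into the critical locus of $w$. We need two elementary kinds of pieces.
\begin{enumerate}
\item[(a)] Let $Z\to X$ be a morphism with $Z$ smooth and $w|_Z=0$. Then $dw$ descends to $\Ob_{Z/X}=\coker(T_Z\to T_X)$ and makes $Z$ a piece.
\item[(b)] Let $Z'\to X$ be a morphism with $Z'$ smooth and connected and $w|_{Z'}\ne0$. Let $Z=\dv(w|_{Z'})$. Then $\Ob_{Z/X}$ is the cokernel of $T_{Z'}\to T_X\oplus\sO$, $v\mapsto(v,dw(v))$. The rule $(v,u)\mapsto dw(v)-u$ makes $Z$ a piece, and $Z^-=\emptyset$.
\end{enumerate}

For two pieces $\cM$ and $\cZ$, the obstruction sheaf of $\cM\times_X\cZ$ is
$$\coker\bigl(T_X\longrightarrow\Ob_{\cM/X}\oplus\Ob_{\cZ/X}\bigr).$$
Hence $\sigma_\cM-\sigma_\cZ$ is a cosection of it, with degeneracy locus $\cM^-\times_X\cZ^-$. This defines $[\cM\times_X\cZ]\vl$. The cycle is symmetric in the two pieces, since the sign of a cosection does not affect it.

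\begin{lemm}\label{op}
Let $\cM$ be a piece over $(X,w)$, with $w\neq0$. For DM stacks $Z$ of finite type over $X_0$ there are homomorphisms
$$\ev^!:A_*(Z)\longrightarrow A_*(\cM^-\times_XZ),$$
compatible with pushforward along closed embeddings, with the following properties.
\begin{enumerate}
\item For a piece $\cZ$, the class $\ev^![\cZ]\virt$ is the pushforward of $[\cM\times_X\cZ]\vl$.
\item For $Z=\dv(w|_{Z'})$ as in (b), $\ev^![Z]=0$.
\item Suppose $X=[\CC^5/\bmu_5]$ and $w=F$. If $Z_\red$ maps to the origin $B\bmu_5$, then $\ev^!=0$ on $A_*(Z)$.
\end{enumerate}
\end{lemm}

\begin{proof}
By (b), $X_0$ is a piece. So $\cM\times_XX_0$ has a cosection, which restricts to $\sigma_\cM$ on the obstruction sheaf relative to $X_0$. We let $\ev^!$ be the cosection localized virtual pullback \cite[Def.\,2.8]{CKL} of $\cM\times_XX_0\to X_0$. It sends an integral $V\subset Z$ to the image of the relative intrinsic normal cone of $\cM\times_XV\to V$ under the Gysin map localized by $\sigma_\cM$. Compatibility with closed embeddings is clear from this description.

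Part (1) is \cite[Thm.\,2.9]{CKL}, applied to $\cM\times_X\cZ\to\cZ$. Part (2) follows from (1), because $[Z]\virt=[Z]$ and $Z^-=\emptyset$.

For (3), let $V\subset Z$ be integral. The map $V\to B\bmu_5$ is a line bundle on $V$ with trivialized fifth power. Let $V'$ be its total space, with fiber coordinate $u$. Choose $x_0\in\CC^5-0$ with $F(x_0)=0$, and map $V'$ to $X_0$ by $u\mapsto ux_0$. In $A_*(V')$ we have $5[V]=\dv(u^5)=0$. Thus $\ev^![V]$ vanishes in $A_*(\cM^-\times_XV')$. The only critical point of $F$ is the origin, so $\cM^-\times_XV'$ and $\cM^-\times_XV$ have the same points, and hence the same Chow groups.
\end{proof}

Part (2) is a cycle-theoretic analogue of the vanishing of perfect complexes in the singularity category \cite{Or}. Part (3) is a form of Ramond vanishing (cf.\ \cite{Po}).

We will also use \cite[Thm.\,2.6]{CKL}: if $f:\cM_1\to\cM_2$ is a quasi-smooth morphism of quasi-smooth DM stacks, and the cosection of $\cM_1$ is induced from one on $\cM_2$, then the virtual pullback takes $[\cM_2]\vl$ to $[\cM_1]\vl$.

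\subsection{Graphs with broad legs}
Let $\gm$ act on $\CC^5\times\CC\ni(x,p)$ with weights $(1,-5)$. The quotient stack contains the open substacks
$$K=(x\ne0)=\mathrm{Tot}\,\sO_\Pf(-5),\qquad Y=(p\ne0)=[\CC^5/\bmu_5].$$
It carries the function $W=pF(x)$ and the involution $\iota(x,p)=(x,-p)$. The critical locus of $W$ is $Q\subset\Pf\subset K$ in $K$, and the origin in $Y$. For $X=K$ or $Y$, the graph $\Delta_X$ of $\iota$ is a piece of type (a) over $(X\times X,W_1+W_2)$.

From now on graphs may be disconnected and may have \emph{broad legs}. These are scheme markings at level $0$ or $\infty$ where no vanishing is imposed. We denote their union by $\Si_\br$. Let $\cD_\Ga$ be the stack of $\Ga$-framed $T$-equivariant data $(\Si,\sC,\sL,\sN)$, with universal curve $\pi$. As $T$ is linearly reductive, $\cD_\Ga$ is smooth, and its tangent complex is the fixed part of that of the stack of all such data. Put
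$$\cE=\sL(-\Si')^{\oplus5}\oplus\bigl(\sL^{-5}\otimes\omega^{\log}(-\Si_{(1,\rho)})\bigr)\oplus\bigoplus_\alpha(\sL\otimes\sN\otimes\bL_\alpha)\oplus\sN.$$
Here $\Si'$ consists of the $(1,\varphi)$-markings and the orbifold markings. Twisting by the latter does not change $R\pi_*\sL$. The stack $\cW_\Ga$ is open in the total space of $(R\pi_*\cE)^T$ over $\cD_\Ga$. We give it the resulting derived structure, which induces the fixed part of the obstruction theory of $\cW$ (see the proof of \cite[Prop.\,3.4]{CL}).

At a special point, $\omega^{\log}$ is trivialized by the residue. At a special scheme point $y$, the fixed part of $\cE|_y$ consists of the components $(\varphi,\rho,\nu)$ at level $0$, of $(\varphi,\rho,\mu_\alpha)$ at level $\infty$, and of $(\mu_\alpha,\nu)$ at level $1$. Imposing the non-vanishing conditions and dividing by $\gm^2$, we see that the possible values of a fixed field at $y$ form the stack $K$, the stack $Y$, and a point, respectively. Thus the broad legs give a morphism
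$$\ev:\cW_\Ga\longrightarrow X_\Ga=\prod_iX_i,\qquad X_i\in\{K,Y\}.$$
We equip $X_\Ga$ with $w=\sum W_i$.

\begin{lemm}\label{cut}
Let $\Ga$ be a flat graph.
\begin{enumerate}
\item $\cW_\Ga$ is a piece over $(X_\Ga,w)$. The locus $\cW_\Ga^-$ consists of the fields with $F(\varphi)=0$ and $\rho\varphi=0$, and it is proper. If $\Ga$ has no broad legs, the cosection is that of \cite{CLLL,CGLL}.
\item Changing a broad leg to type $(1,\rho)$ or $(1,\varphi)$ is base change along $\Pf\to K$ or $B\bmu_5\to Y$, respectively.
\item Let $\tilde\Ga$ be obtained by normalizing an unbalanced node $y$ and marking its two preimages. If $y$ is a scheme point of level $0$ or $\infty$, make the new legs broad; then $\cW_\Ga=\cW_{\tilde\Ga}\times_{X\times X}\Delta_X$ with $X=K$ or $Y$. If $y$ is an orbifold point, or has level $1$ and the new legs are given type $(1,\rho)$, then $\cW_\Ga=\cW_{\tilde\Ga}$.
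\end{enumerate}
Suppose that (2) and (3), applied at any number of points, present the moduli of a graph without broad legs as a fiber product of two pieces. Then its cosection is that of the fiber product.
\end{lemm}

\begin{proof}
The evaluation at the broad legs lifts to a morphism from $\cW_\Ga$ to the stack that records an object of $\cD_\Ga$ together with values of the fields at $\Si_\br$. The latter is smooth over $X_\Ga$, and the relative tangent complex of this morphism is $(R\pi_*\cE(-\Si_\br))^T$. So $\ev$ is quasi-smooth, and $\Ob_{\cW_\Ga/X_\Ga}$ is a quotient of $(R^1\pi_*\cE(-\Si_\br))^T$.

The expression $W=\rho F(\varphi)$ maps the total space of $\cE$ to that of $\omega(\Si_\br)$. Let $b$ be the number of broad legs. By the residue theorem, the trace and the sum define a morphism from the triangle
$$R\pi_*\omega\to R\pi_*\omega(\Si_\br)\to\sO^{\oplus b}\qquad\text{to the triangle}\qquad\sO[-1]\to0\to\sO.$$
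We obtain a commutative square of derived stacks, from $\cW_\Ga\to X_\Ga$ to $\{0\}\to\mathbb A^1$, in which $X_\Ga\to\mathbb A^1$ is $w$. Let $\sigma:\Ob_{\cW_\Ga/X_\Ga}\to\Ob_{\{0\}/\mathbb A^1}=\sO$ be the induced map. Its composite with the connecting map is $dw$, by naturality. On $(R^1\pi_*\cE(-\Si_\br))^T$ it is $dW$ followed by the trace, which is the formula of \cite{CLLL,CGLL}. By Serre duality, $\sigma$ vanishes at a field exactly when the invariant section $dW$ vanishes identically on $\sC$. Since $Q$ is smooth, this means $F(\varphi)=0$ and $\rho\varphi=0$.

Part (2) follows from the sequence restricting $\cE$ to the marking. For (3), an unbalanced node persists in every equivariant deformation. So a family in $\cW_\Ga$ is a family in $\cW_{\tilde\Ga}$ together with an identification of its values at the two new markings. The residues on the two branches are opposite, which accounts for $\iota$. The derived structures agree by the normalization sequence of $\cE$ at $y$. At level $1$ the stack of values is a point. At an orbifold point the fields $(\rho,\mu_\alpha)$ identify each of the two marking gerbes with $B\bmu_5$, by representability, and no other component of $\cE|_y$ has an invariant part. In both cases the identification exists and is unique.

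All these base changes are along smooth stacks. Hence the obstruction sheaf of the cut moduli, relative to its evaluation map, surjects onto the obstruction sheaf of the glued moduli. On the former both cosections are $dW$ followed by the trace. This proves the last assertion.

It remains to prove properness. Cut all unbalanced nodes. The degeneracy locus of a stable vertex is a stack of stable maps to $Q$, of stable curves, or of stable spin curves. That of an edge is a finite gerbe over $Q$ or over a point; see \cite{CLLL2,CGLL} for non-broad edges and Lemma \ref{edge} for broad ones. So $\cW^-_\Ga$ is a fiber product of proper stacks over separated ones.
\end{proof}

\subsection{Broad edges}

\begin{lemm}\label{edge}
Let $e$ be a broad edge with $c_e=c$ and a broad leg at each end. If $e$ has type $\infty\infty$, its moduli is $\Delta_Y\times B\bmu_c$. If $e$ has type $0\infty$, its moduli is the smooth, unobstructed stack
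$$B_c=\bigl[\bigl((\CC^5-0)\times\CC\bigr)/(\gm\times\bmu_{5c})\bigr],\qquad(a,b)\cdot(x,s)=(a^cx,\,a^{-1}b^{-1}s).$$
The evaluations are $(x,-s^{5c})\in K$ and $(s^cx,1)\in Y$, equivariant through $a^c$ and $b^{-c}$ respectively.
\end{lemm}

\begin{proof}
On a broad $\infty\infty$-edge, $[\mu_\alpha:\mu_\beta]$ is a cover of $\PP^1$ of degree $c$, totally ramified at the two ends. The bundles $\sL$ and $\omega^{\log}$ are trivial and $(\varphi,\rho)$ is constant. This gives the first claim.

The curves underlying a $0\infty$-edge form the stack $[\mathbb A^1/\gm^2]$. Its universal curve is the closure of $\{zz'=s\}$ in $\PP^1\times\PP^1\times\mathbb A^1$, with markings $\Si_0=(z=\infty)$ and $\Si_\infty=(z'=\infty)$. The element $(a,b)$ multiplies $(z,z')$ by $(a^{-1},b^{-1})$, and $T$ acts through the subgroup $ab=1$. The invariant sections $\mu_\alpha$ and $\nu$ identify $\sL\otimes\sN$ with $\sO(c\Si_0)$ and $\sN$ with $\sO(c\Si_\infty)$. These bundles have no $H^1$, and the other $\mu_\beta$ have no fixed part. Hence $\sL=\sO(c\Si_0-c\Si_\infty)$, linearized with weight zero at the markings.

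Let $\theta$ be the generator of $\omega^{\log}$ with residue $1$ at $\Si_\infty$. On every fiber the invariant sections of $\sL$ are spanned by $z^c$, and those of $\sL^{-5}\otimes\omega^{\log}$ by $z'^{5c}\theta$. Both bundles are trivial on a smooth fiber, so their invariant Euler characteristics are $1$. Therefore their invariant $H^1$ vanishes on every fiber. Thus
$$\varphi=xz^c,\qquad\rho=p\,z'^{5c}\theta,\qquad x\ne0,\quad p\ne0,$$
and $(a,b)$ multiplies $(x,p)$ by $(a^c,b^{5c})$. Setting $p=1$ gives $B_c$. The evaluations follow from $z^c=s^cz'^{-c}$ and $z'^{5c}=s^{5c}z^{-5c}$.
\end{proof}

We record some consequences. Both evaluations of $B_c$ are proper. On $(s\ne0)$ they differ by $\iota$, and each is a $\bmu_c$-gerbe over $K\cap Y$. The divisor $(s=0)$ is a finite gerbe over $\Pf\times B\bmu_5$. If the end of level $0$ is unmarked or has type $(1,\rho)$, then $\rho$ has no pole there. In either case the moduli of the edge is
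\begin{equation}\label{string}
B_c\times_K\Pf=(s^{5c}=0),
\end{equation}
of dimension $4$. This is the string of \cite[Lemm.\,5.3]{CL}.

\subsection{Gluing at level $0$}

\begin{prop}\label{glue}
Let $\Ga$ be a flat graph without broad legs. Let $\Ga'$ be obtained by normalizing an unbalanced node of level $0$ and giving both new legs the type $(1,\rho)$. Then $\cW^-_\Ga$ is the reduced preimage of the diagonal under $\cW^-_{\Ga'}\to Q\times Q$, and
$$[\cW_\Ga]\vl=-\Delta_Q^![\cW_{\Ga'}]\vl.$$
\end{prop}

\begin{proof}
Let $\cM$ be the moduli with two broad legs in place of the new legs. It is a piece over $K\times K$, with $w=pF(x)+p'F(x')$. The first claim and the equality $\cM^-=\cW^-_{\Ga'}$ follow from Lemma \ref{cut}. By Lemma \ref{op}(1),
$$[\cW_\Ga]\vl=\ev^![\Delta_K],\qquad[\cW_{\Ga'}]\vl=\ev^![\Pf\times\Pf].$$
Let $K_Q$ be the restriction of $K$ to $Q$. On the smooth variety $K\times_\Pf K$ we have $w=(p+p')F(x)$, whose divisor is $\Delta_K+K_Q\times_QK_Q$. Lemma \ref{op}(2) gives
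$$\ev^![\Delta_K]=-\ev^![K_Q\times_QK_Q]\quad\text{in }A_*(\cW^-_\Ga).$$

Next, $K_Q\times_QK_Q$ and $K_Q\times K_Q$ are pieces of type (a), and the first is the base change of the second along $\Delta_Q$. The cosections of their fiber products with $\cM$ are both induced by $\sigma_\cM$. So \cite[Thm.\,2.6]{CKL} gives
$$\ev^![K_Q\times_QK_Q]=\Delta_Q^!\,\ev^![K_Q\times K_Q].$$

Finally, $\dv(W)=\Pf+K_Q$ on $K$. We apply Lemma \ref{op}(2) to $K\times K_Q$ and then to $\Pf\times K$. This gives, in $A_*(\cM^-)$,
$$\ev^![K_Q\times K_Q]=-\ev^![\Pf\times K_Q]=\ev^![\Pf\times\Pf].$$
Combining the three identities proves the proposition.
\end{proof}

\section{The vanishing}\label{secvan}

In this section $\Ga$ is a flat graph without broad legs. We first apply Lemma \ref{op}(3) in two situations.

\begin{lemm}\label{ramond}
Suppose a scheme point of level $\infty$ is a marking, or is a node on a $1\infty$-edge of $\Ga$. Then $[\cW_\Ga]\vl=0$ in $A_*(\cW^-_\Ga)$.
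\end{lemm}

\begin{proof}
Such a marking has type $(1,\varphi)$, so $\cW_\Ga=\cM\times_Y\cZ$ with $\cZ=B\bmu_5$. In the case of a node, cut there, and cut the other end of the edge if it is a node. Again $\cW_\Ga=\cM\times_Y\cZ$, where now $\cZ$ is the moduli of the edge, on which $\varphi=0$. In both cases $\cZ^-=\cZ_\red$ maps to the origin. Hence $\cM^-\times_Y\cZ$ has the same points as $\cW^-_\Ga$, and we conclude by Lemma \ref{op}(1) and (3).
\end{proof}

\begin{prop}\label{tip}
If $\Ga$ has a tip $v$, then $[\cW_\Ga]\vl\sim0$.
\end{prop}

\begin{proof}
Let $e$ be the broad edge at $v$, and let $y=\sC_e\cap\sC_v$. By Lemma \ref{ramond} we may assume that the other end of $e$ is a node. Cut there, and cut all nodes of level $1$ on the $01$-edges at $v$. We get $\cW_\Ga=\cM\times_Y\cZ$, where $\cZ$ is the moduli of the subgraph formed by $e$, $v$ and these $01$-edges.

At a closed point of $\cZ$, the field $\rho$ vanishes on the $01$-edges and at the markings on $\sC_v$. If $v$ is stable, $\sL$ is trivial on $\sC_v$, so $\rho|_{\sC_v}\in H^0(\omega_{\sC_v}(y))=0$. Whether or not $v$ is stable, $\rho|_{\sC_e}$ therefore has no residue at $y$. Thus $s=0$ in the notation of Lemma \ref{edge}, and $\cZ_\red$ maps to the origin of $Y$.

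Away from $\sC_e$, a point of $\cZ$ is an invariant stable map to $\PP^{4+N}$. As $(s=0)$ is proper, so is $\cZ$. Then $\cM^-\times_Y\cZ$ is a proper closed substack of $\cW_\Ga$ containing $\cW_\Ga^-$. By Lemma \ref{op}(1) and (3), $[\cW_\Ga]\vl$ vanishes in it.
\end{proof}

Now assume that Lemma \ref{ramond} does not apply, and let $\La$ be an irregular web of $\Ga$. Every node joining $\La$ to a non-broad edge is then an orbifold point or has level $0$. Cut all these nodes, and suppose that $k$ of them have level $0$. Then $\La$ becomes a graph in its own right. All its edges are broad, and its legs are of type $(1,\rho)$ or orbifold. We call such a connected graph an \emph{isolated web}. Let $\Ga-\La$ be the rest of the cut graph. The cycle of a disjoint union is the exterior product of the cycles of its parts (\cite[\S3]{CLLL2}, \cite[\S4]{CL}). So Lemma \ref{cut}(3) and Proposition \ref{glue} give
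\begin{equation}\label{product}
[\cW_\Ga]\vl=(-1)^k\,\Delta_{Q^k}^!\bigl([\cW_\La]\vl\times[\cW_{\Ga-\La}]\vl\bigr).
\end{equation}

The next lemma is the removal of legs in \cite[\S4]{CL}, which rests on \cite[Thm.\,4.5]{CLL}.

\begin{lemm}\label{forget}
Let $\La$ be an isolated web, and let $a$ be a leg of type $(1,\rho)$ or $\zeta_5$ at a stable vertex $v$. Assume that $\La$ has an edge or that $v$ stays stable without $a$. Let $\La'$ be obtained by deleting $a$. There is a flat proper morphism $f:\cW_\La\to\cW_{\La'}$ such that $\cW_\La^-$ is the preimage of $\cW^-_{\La'}$ and $[\cW_\La]\vl=f^*[\cW_{\La'}]\vl$. If $v$ becomes unstable, $f$ is an isomorphism.
\end{lemm}

\begin{proof}
Cut the nodes joining $\sC_v$ to edges, and let $\cM_v$ be the piece corresponding to $v$. At level $0$ it parametrizes stable maps to $\Pf$ with a section $\rho$ of $\sL^{-5}\otimes\omega(\Si_\br)$. At level $\infty$ it is the total space of $R\pi_*\sL^{\oplus5}$ over the stack of stable $5$-spin curves.

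Suppose $v$ stays stable. Forgetting $a$ is a flat proper morphism of the stacks of stable maps, respectively of spin curves. Let $\kappa:\sC\to\sC'$ be the corresponding map of curves. We have $\sL=\kappa^*\sL'$ at level $0$, and $\sL=\kappa^*\sL'(\Si_a)$ at level $\infty$. In both cases
$$R\kappa_*\sL=\sL',\qquad R\kappa_*\omega_\sC(\Si_\br)=\omega_{\sC'}(\Si_\br).$$
These identifications respect the values at $\Si_\br$, the function $W$ and the trace. Hence $\cM_v$, with its evaluation and relative cosection, is the base change of the corresponding piece for $\La'$ along the forgetful morphism. The same then holds for $\cW_\La$, and \cite[Thm.\,2.6]{CKL} applies.

Suppose $v$ becomes unstable. Then $\sC_v$ is rational with three special points, among them $a$ and a broad one. At level $0$ the map to $\Pf$ is constant. If two points are broad, $\omega(\Si_\br)$ is trivial and $\cM_v=\Delta_K$. If only one is broad, $\omega(\Si_\br)$ has no cohomology and $\cM_v=\Pf$. At level $\infty$, \eqref{sel} shows that two points are broad. Then $\sL\cong\sO(\Si_a)$ and $\cM_v=\Delta_Y$. These are exactly the conditions imposed at the unstable vertex of $\La'$. They are pieces of type (a), whose relative cosections are unique. Thus $\cW_\La=\cW_{\La'}$, compatibly with cosections.
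\end{proof}

Let $\La$ be an isolated web with an edge. Apply Lemma \ref{forget} as long as possible, and call the result $\La^\red$. Its unstable vertices are the neutral vertices of $\La$ with $b_v\le2$, and it has the same tips as $\La$. Consequently
\begin{equation}\label{nostable}
\La^\red\text{ has no stable vertex}\iff\La\text{ is a necklace or a chain}.
\end{equation}

\begin{lemm}\label{dim}
If $\La^\red$ has $\lambda$ tips, then
$$\vdim\cW_{\La^\red}=\frac{3\lambda}2-\sum_{v\ \mathrm{stable}}\frac{b_v}2-\sum_a(m_a-2).$$
The last sum is over the orbifold legs, all of which have $m_a\ge2$.
\end{lemm}

\begin{proof}
Cut all unbalanced nodes. Regluing a node lowers the virtual dimension by $\dim K=\dim Y=5$. So $\vdim\cW_{\La^\red}$ is the sum over the pieces of their virtual dimension minus $5/2$ for each broad leg. An edge contributes $5-5=0$, unless it ends at a tip. In that case it contributes $4-5/2=3/2$, by \eqref{string}.

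A stable vertex of level $0$ and degree $d$ has no other legs. Its virtual dimension is
$$(5d+1-g_v+b_v)+(-5d+g_v-1+b_v)=2b_v.$$
A stable vertex of level $\infty$ has virtual dimension
\begin{equation}\label{spin}
3g_v-3+n_v+5\chi(\sL)=\sum_i(2-m_i),
\end{equation}
where $m_i=0$ at its broad legs. Adding these gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (2) is Proposition \ref{tip}. For (1) and (3) we may assume that Lemma \ref{ramond} does not apply. Exterior products, refined Gysin maps and flat pullbacks have counterparts in homology that are compatible with the cycle map. By \eqref{product} we may therefore assume that $\Ga=\La$ is an isolated web.

Suppose $\La$ has no edge. Then it is a non-exceptional stable vertex of level $\infty$, all of its legs are orbifold, and some $m_a\ge3$. We delete its $\zeta_5$-legs one at a time. This could fail only at a vertex of genus zero with three legs. By \eqref{sel} their types would be $(114)$ or $(123)$, and $\La$ would be exceptional. So all $\zeta_5$-legs can be deleted. The virtual dimension \eqref{spin} is then negative, and the cycle is zero.

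Suppose $\La$ has an edge and is neither a necklace nor a chain. This covers (1) as well, since a chain has tips. By Lemma \ref{forget} we may assume $\La=\La^\red$. By \eqref{nostable} and Lemma \ref{dim},
\begin{equation}\label{ineq}
2\vdim\cW_\La<3\lambda.
\end{equation}
If $\lambda=0$, the virtual dimension is negative. This proves (1).

In general, cut off the $\lambda$ edges that end at tips, at their nodes of level $\infty$. These nodes are distinct, because $\La$ is connected and has a stable vertex. Let $\cM$ be the piece that remains. By Lemma \ref{edge}, $\cW^-_\La$ is a finite gerbe over $\cM^-\times Q^\lambda$. Hence
$$H_*(\cW^-_\La)=H_*(\cM^-)\otimes H_*(Q)^{\otimes\lambda}.$$
The substack used in the proof of Proposition \ref{tip} for the $i$-th tip is the analogous gerbe, with the $i$-th factor $Q$ replaced by $\Pf$. So the class of $[\cW_\La]\vl$ is killed by $H_*(Q)\to H_*(\Pf)$ in each of the $\lambda$ factors. The kernel of this map is $H_3(Q)$. The class therefore lies in $H_*(\cM^-)\otimes H_3(Q)^{\otimes\lambda}$, which is zero in degrees less than $3\lambda$. By \eqref{ineq} the class vanishes. This proves (3).
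\end{proof}

\section{Proof of Theorem \ref{exact}}

We begin with the shortest chains.

\begin{lemm}\label{cyl}
Let $\Ga$ be a chain without stable vertices and with $m=2$. Then $q_*[\cW_\Ga]\vl=-\Pi/c_\Ga$ in $A_3(Q\times Q)$.
\end{lemm}

\begin{proof}
By Lemma \ref{edge}, an $\infty\infty$-edge only multiplies $\cW_\Ga$ by $B\bmu_{c_e}$. So we may assume that $\Ga$ consists of two $0\infty$-edges, of degrees $c$ and $c'$. Let $R=B_c\times_YB_{c'}$ be its moduli with broad legs at both tips. Then $\cW_\Ga=R\times_{K\times K}(\Pf\times\Pf)$.

We apply Lemma \ref{op} to the piece $i:\Pf\times\Pf\to K\times K$. Its relative obstruction sheaf is $\sO(-5,0)\oplus\sO(0,-5)$, its relative cosection is $(F(x),F(x'))$, and its degeneracy locus is $Q\times Q$. The preimage of $Q\times Q$ in $R$ has the same points as $\cW^-_\Ga$. Therefore
$$[\cW_\Ga]\vl=i^![R]\virt,$$
where $i^!$ is the localized pullback.

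The open substack of $R$ where $s\ne0$, equivalently $s'\ne0$, is unobstructed and irreducible of dimension $5$. Its closure $\bar R$ maps properly onto $\Delta_K$, with degree $1/(cc')$. Its reduced complement is a finite gerbe over $\Pf\times\Pf$. Thus
$$[R]\virt=[\bar R]+\beta,$$
where $\beta$ is a rational combination of preimages of products of general linear subspaces of $\Pf$.

On a component of $\beta$ the normal cone is the zero section and $(F(x),F(x'))$ is a regular sequence. The localized Gysin map then intersects the component with $Q\times Q$. Hence $q_*i^!\beta=\sum a_jh^j\times h^{3-j}$ for some $a_j\in\QQ$.

On $\bar R$ we have $x=x'$ and $p=-p'$. The preimage of $\Pf\times\Pf$ in $\bar R$ is thus the Cartier divisor $D=(p=0)$, and its normal cone is the antidiagonal line bundle in $\sO(-5)^{\oplus2}$. The quotient bundle is $\sO(-5)$, with cosection $F$. By the definition of the localized Gysin map \cite[\S2]{KL}, $i^![\bar R]=-\dv(F)\cdot[D]$. By the projection formula this pushes forward to $-[\Delta_Q]/(cc')$. We conclude that
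$$q_*[\cW_\Ga]\vl=-\frac1{cc'}[\Delta_Q]+\sum_{j=0}^3a_jh^j\times h^{3-j}.$$

The two hyperplane classes extend to $\cW_\Ga$, and the cycle is weakly trivial by Proposition \ref{tip}. So it pairs to zero with each $h^{3-j}\times h^j$. This gives $25a_j=5/(cc')$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
By Lemma \ref{forget}, $[\cW_\Ga]\vl$ is the pullback of $[\cW_{\Ga^\red}]\vl\times[\barM_\Ga]$ along
$$\cW_\Ga\longrightarrow\cW_{\Ga^\red}\times\barM_\Ga.$$
This morphism is a base change of the maps from the spin moduli of the stable vertices of level $\infty$ to $B\bmu_5\times\barM_{0,n_v}$. These maps are flat, proper and of degree one. It therefore suffices to prove the two formulas when $\Ga$ has no stable vertices.

Suppose $m\ge1$, and cut all nodes of level $0$. A chain has $m-2$ such nodes and falls into $m-1$ chains as in Lemma \ref{cyl}. A necklace has $m$ such nodes and falls into $m$ such chains. By Proposition \ref{glue}, $c_\Ga\,q_*[\cW_\Ga]\vl$ equals
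$$-\Pi_{12}\cdots\Pi_{m-1,m}\quad\text{for a chain},\qquad\Pi_{12}\cdots\Pi_{m-1,m}\Pi_{m1}\quad\text{for a necklace}.$$
For $m=1$ the last product means $\Delta_Q^*\Pi$.

We evaluate the cyclic product. Restrict the diagonal of $\Pf$ to $Q\times Q$. The excess intersection formula gives $5\Delta_{Q*}h=\sum_{j=1}^3h^j\times h^{4-j}$. It follows that $\Pi$ is annihilated by the hyperplane class of either factor, and that $\Delta_{Q*}o=o\times o$. If $m\ge2$, the neighbouring factors therefore allow us to replace $\Pi_{12}$ by the diagonal, which reduces $m$ by one. By induction the product is the image of
$$\Delta_Q^*\Pi=c_3(T_Q)-\tfrac45h^3=(-200-4)\,o$$
under the small diagonal. This is $-204\,o^{\times m}$.

If $m=0$, then $\Ga$ is a necklace of $\infty\infty$-edges, and
$$\cW_\Ga=(\Delta_Y\times_{Y\times Y}\Delta_Y)\times\prod_eB\bmu_{c_e}.$$
The truncation of the first factor is the inertia stack of $Y$. On the untwisted component the obstruction bundle is $T_Y$ and the cosection is $dF$. Its localized Euler class is $(-1)^5$ times the class of the critical scheme of $F$, and has degree $-4^5/5$. The four twisted components are unobstructed copies of $B\bmu_5$. The total degree is $(-1024+4)/5=-204$.

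It remains to prove the non-vanishing. For a necklace, the point class of $\barM_\Ga$ pulls back to all of $\cW_\Ga$ and pairs with the cycle to $-204/c_\Ga$. Thus the cycle is not weakly trivial. For a chain, $\Pi_{12}\cdots\Pi_{m-1,m}$ pushes forward to $\Pi\circ\cdots\circ\Pi=\Pi$ on the first and last factors, and $\Pi$ acts as the identity on $H^3(Q)\ne0$.
\end{proof}

\begin{rema}
Here is an independent computation for the pure loop with two $0\infty$-edges of degree one. It uses only Lemmas \ref{cut} and \ref{edge}. The evaluation $B_1\to K\times Y$ is a closed embedding, and $\cW_\Ga$ is its derived self-intersection. So $\cW_\Ga$ has truncation $B_1$, its obstruction bundle is the normal bundle $E$ of rank $5$, and its cosection is $dw$. As a section of $E^\vee$, $dw$ vanishes on the complete intersection $(F(x)=s^4=0)$, whose cycle is $4[Q\times B\bmu_5]$. There $c(E^\vee)=(1+5h)/(1+h)$, and the normal bundle of the zero locus has total Chern class $(1+5h)(1-4h)$. The excess intersection formula gives
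$$\deg[\cW_\Ga]\vl=(-1)^5\cdot\frac45\int_Q\frac1{(1+h)(1-4h)}=-\frac45\cdot51\cdot5=-204.$$
\end{rema}

\begin{rema}
For very general $F$, homology cannot be replaced by the Chow group in Theorem \ref{main}(3). Take the chain with two edges of degree one, and replace one tip by a stable vertex of genus $0$ and degree $1$. After cutting, the cycle of this vertex is, up to sign, the fundamental class of $\barM_{0,1}(Q,1)$, which is the disjoint union of the lines $l\subset Q$. By Proposition \ref{glue} and Lemma \ref{cyl}, the part of $[\cW_\Ga]\vl$ over $l$ pushes forward to $\pm([l]-h^2/5)\in A_1(Q)$ at the remaining tip. By Griffiths' theorem \cite{Gr} these classes are not all zero. We do not know whether Theorem \ref{main}(3) holds in Chow groups for the Fermat quintic.
\end{rema}

\section{The localization formula}\label{secloc}

\begin{proof}[Proof of Corollary \ref{cor}]
The integrand and $1/e(N\virt_\Ga)$ extend to $\cW_\Ga$, so a weakly trivial cycle contributes zero. The first claim thus follows from Theorem \ref{main}(1) and (2). If all irregular webs of $\Ga$ are necklaces, we remove them one at a time by \eqref{product}. What remains is a union of regular graphs. With Theorem \ref{exact}(1), this proves the second claim.

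Now suppose $\Ga$ contains a necklace $\La$. Then $\sum g_v\le g-1$, so $g\ge1$. The bundle $\sL\otimes\sN$ has non-negative degree on every component, so $d_0\ge\sum_{e\in\La}c_e\ge2$. The bundle $\sN$ is trivial on the components that do not meet level $\infty$. On a stable vertex of level $\infty$ we have $5\deg\sN=2-2g_v-n_v$. On any edge, $5\deg\sN$ is at least the number of its ends at level $\infty$. Summing, and using that each vertex of $\La$ lies on two edges of $\La$, we get
\begin{equation}\label{bound}
5d_\infty\ge5\sum_{e\in\La}c_e-\ell'+\sum_v(2-2g_v).
\end{equation}
The last sum is over the stable vertices of level $\infty$ outside $\La$. The right side is at least $10-\ell'-\max(2g-4,0)$.
\end{proof}

We next compute the contribution of a necklace, including its virtual normal bundle. Let $T$ act on $\PP^N$ with coordinates $[\mu_1:\cdots:\mu_N:\nu]$. A necklace $\Ga$ determines a localization graph $\bar\Ga$ for stable maps of genus one to $\PP^N$, in the sense of \cite{GP}. Vertices of level $0$ go to the point $\mu=0$. A vertex of level $\infty$ with $\mu_\alpha\neq0$ goes to the $\alpha$-th coordinate point. An edge $e$ becomes a cover of degree $c_e$.

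Let $v$ be a stable vertex of level $\infty$ with $k$ legs, and let $\tau_v$ be the weight of $\sN$ on $\sC_v$. Let $\psi_{(j)}$ be the cotangent class of its $j$-th leg, pulled back from $\barM_{0,2+j}$ by forgetting the later legs. Put
$$\Theta_v=\prod_{j=1}^k\bigl(\tau_v-\tfrac15\psi_{(j)}\bigr).$$

\begin{prop}\label{PN}
Let $\Ga$ be a necklace, and let $P$ be a polynomial in the coarse cotangent classes of its legs. Then
$$\int_{[\cW_\Ga]\vl}\frac P{e(N\virt_\Ga)}=-\frac{204}{c_\Ga}\int_{\barM_\Ga}\frac{P\cdot\prod_v\Theta_v}{e(N\virt_{\bar\Ga})}.$$
In particular, a necklace without orbifold legs contributes $-204$ times the contribution of $\bar\Ga$ to the GW theory of $\PP^N$.
\end{prop}

\begin{proof}
The cycle is the pullback of a zero-cycle of degree $-204/c_\Ga$ on $\cW^-_{\Ga^\red}$. So it suffices to compute $e(N\virt_\Ga)$ on a fiber of $\cW_\Ga\to\cW_{\Ga^\red}$. In $K$-theory, $N\virt_\Ga$ is the sum of the node smoothings and the moving part of $R\pi_*\cE$. The node smoothings are the same as for $\bar\Ga$. By the normalization sequence, $R\pi_*\cE$ is the sum of vertex and edge terms minus node terms.

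On the fiber, the edge and node terms are determined by their weights. Since $B_c$ is connected, these can be computed on irreducible edges. There $\sL$ and $\omega^{\log}$ are equivariantly trivial, so $\varphi$ and $\rho$ have no moving part. By the Euler sequence, $(\mu,\nu)$ gives the moving part of the pullback of $T_{\PP^N}$ under $[\mu:\nu]$.

The vertex terms agree in the same way, with one exception. At a stable vertex $v$ of level $\infty$, the field $\nu$ contributes $R\pi_*\sL^{-1}$ with weight $\tau_v$, in place of a trivial line of that weight. Forgetting a leg $a$ as in Lemma \ref{forget} gives
$$R\pi_*\sL^{-1}=R\pi_*\sL'^{-1}-\kappa^*\sL'^{-1}|_{\Si_a},\qquad c_1(\kappa^*\sL'|_{\Si_a})=\tfrac15\psi_a.$$
By induction, $1/e(N\virt_\Ga)$ acquires the factor $\Theta_v$.
\end{proof}

\begin{exam}
Take $N=1$, $g=1$, one marking of type $(1,\rho)$, and $(d_0,d_\infty)=(2,2)$. Let $\beta=c_1^T(\sL\otimes\sN\otimes\bL_1|_{\Si_1})$. The virtual dimension of $\cW$ is $5$, so $\int_{[\cW]\vl}\beta=0$. The class $\beta$ vanishes on a fixed locus unless the marking has level $0$.

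Let $\Ga$ contain a necklace and have its marking at level $0$. Since $d_0=2$, the necklace has two edges of degree one, and all other edges have type $1\infty$. So the marking lies on the necklace, and the other edges form unmarked trees of genus zero. Equality holds in \eqref{bound}, so each of these edges has $\deg\sN=1/5$.

Such an edge cannot end in a leaf. A leaf at level $\infty$ would be a scheme point, making $\deg\sN$ an integer. A leaf at level $1$ would be a zero of $\rho$, which on this edge is a non-zero section of a bundle of degree zero. Hence there are no other edges. Thus $\Ga$ is the two-edge necklace with the marking on its vertex of level $0$, and $|\Aut\Ga|=2$.

Let $t$ be the tangent weight of $\PP^1$ at $\mu=0$. The three nodes have smoothing weights $t$, $t$ and $-2t$, and the remaining moving weights are $t$ and $-t$. So $e(N\virt_{\bar\Ga})=2t^5$, while $\beta$ has weight $t$. By Proposition \ref{PN}, $\Ga$ contributes
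$$\frac12\cdot(-204)\cdot\frac t{2t^5}=-\frac{51}{t^4}.$$
The regular graphs therefore sum to $51/t^4$, and the relation obtained by keeping only them is false.
\end{exam}

\end{document}
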